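\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title[Sharp well-posedness with degenerate dispersion]{Sharp local well-posedness for a quasilinear Schr\"odinger equation with degenerate dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

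\begin{document}

\begin{abstract}
We study compactly supported solutions of \(iu_t=\bar u(uu_x)_x+\mu|u|^2u\). For data that vanish linearly at the ends of their support, we show that a Lipschitz solution exists if and only if the data satisfy a scale-invariant analyticity condition. For faster decay we prove local well-posedness without analyticity, in Gevrey classes of optimal order or with finitely many derivatives. We also show that arbitrarily small perturbations of the compact breather break down in finite time.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem
\begin{equation}\label{QLS}\tag{QLS}
iu_t=\bar u(uu_x)_x+\mu|u|^2u,\qquad u(0,x)=u_0(x),
\end{equation}
for a complex-valued function on the line, with \(\mu\in\{-1,0,1\}\). The equation is a continuum limit~\cite{CMOS} of the toy model of~\cite{CKSTT}. In terms of
\[
q:=u^2,\qquad \rho:=|u|^2,\qquad v:=2\Im(u\bar u_x),
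\]
its mass, momentum and energy are
\[
M=\int\rho\,dx,\qquad P=\tfrac12\int v\,dx,\qquad H=\int\tfrac14|q_x|^2-\tfrac\mu2\rho^2\,dx.
\]

The coefficient of \(u_{xx}\) is \(\rho\), so the theory of non-degenerate quasilinear equations~\cite{KPV,MMT} does not apply to compactly supported data. Except in Theorem~\ref{thm:breakdown}, we assume that \(u_0\) is continuous, non-zero on \(I=(-x_0,x_0)\), and zero elsewhere. We write
\[
d(x):=x_0-|x|,\qquad z(x):=\int_0^x\frac{d\xi}{|u_0(\xi)|},\qquad w_0:=\frac{\bar u_0u_{0x}}{|u_0|}\qquad\text{for }x\in I.
\]
The basic example, for \(\mu=1\) and \(x_0=\pi/\sqrt2\), is the energy-minimizing compact breather of~\cite{GHM1},
\begin{equation}\label{breather}
u=e^{-i\omega t+i\theta}\phi_\omega,\qquad \phi_\omega=\sqrt{2\omega}\cos(x/\sqrt2)\quad\text{on }I,
\end{equation}
which has \emph{linear endpoint decay}: \(|u_0|\approx d\).

We call a continuous function \(u\) a \emph{Lipschitz solution} if \(u,u_x\) are bounded on compact time intervals and \eqref{QLS} holds in distributions, in the form
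\begin{equation}\label{weak}
iu_t=(\rho u_x)_x-u|u_x|^2+\mu\rho u.
\end{equation}
We call it \emph{strong} if \(q_{xx}\) is also bounded on compact time intervals. The existence theorem for such data is due to Harrop-Griffiths and Marzuola.

\begin{thm}[\cite{HM}]\label{thm:HM}
Let \(S\) be the set of \(u_0\) such that \(z\) maps \(I\) onto \(\R\) and, for some \(\tau>0\) and \(0<a\le\frac12\), the functions \(u_0,w_0,\partial_zw_0\) extend analytically in \(z\) to the lines \(\Im z=\pm\tau\), where they belong to \(H^a,L^\infty,H^{a-1/2}\) respectively. Each \(u_0\in S\) has a unique strong solution on some interval \([0,T]\). It conserves its support, mass, momentum and energy, and is Lipschitz in \(L^2\) as a function of the data.
\end{thm}

In the negative direction, Jeong and Oh~\cite{JO} proved norm inflation in \(C^2\) near solutions with a linear zero, and constructed smooth data with no solution in \(L^\infty_tC^4\). These results leave open whether analyticity is needed, and which data can be solved for. Our first theorem answers both questions for linear decay.

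\begin{thm}[Linear endpoint decay]\label{thm:iff}
Suppose that \(|u_0|\approx d\) on \(I\). The following are equivalent:
\begin{enumerate}
\item For some \(T>0\), \eqref{QLS} has a Lipschitz solution on \([-T,T]\).
\item The function \(u_0\) is smooth on \(I\) and, for some \(C>0\),
\begin{equation}\label{conic}
|\partial_x^ku_0|\le C^k\,k!\,d^{1-k}\qquad\text{for all }k\ge1.
\end{equation}
\end{enumerate}
When they hold, the solution is unique among Lipschitz solutions on any time interval containing \(0\). In the interior of that interval it is strong and satisfies \eqref{conic} locally uniformly in time. If \(u_0\) is real, then \([-T,T]\) may be replaced by \([0,T]\) in (1).
\end{thm}

For instance, if \(\chi\in C_c^\infty(I)\) is real and not identically zero, then \(e^\chi\phi_\omega\) has no Lipschitz solution on any \([0,T]\). As soon as the decay is logarithmically faster than linear, analyticity can be dropped. We write \(\jb a=(1+a^2)^{1/2}\).

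\begin{thm}[Local well-posedness]\label{thm:LWP}
Let \(m\colon I\to(0,1]\) be a Lipschitz function with \(m\approx|u_0|\). Assume one of the following.
\begin{enumerate}
\item[(A)] For some \(s\ge1\) we have \(|m'|\lesssim\jb{\log m}^{1-s}\), the function \(u_0\) is smooth on \(I\), and
\begin{equation}\label{gevrey}
|\partial_x^ku_0|\le C^k(k!)^s|u_0|^{1-k}\qquad\text{for all }k\ge1.
\end{equation}
\item[(B)] For some integer \(n\ge2\) we have \(|m'|\lesssim m^{\frac3{2n}}\), \(u_0\in H^{n+3}_{\rm loc}(I)\), and
\[
\sum_{k=0}^{n+2}\int_Im^{\frac3n(k-2)_+}\bigl|(|u_0|\partial_x)^kw_0\bigr|^2\,\frac{dx}{|u_0|}<\infty.
\]
\end{enumerate}
Then \eqref{QLS} has a unique strong solution on some interval \([-T,T]\). Uniformly in \(t\), we have \(|u(t)|\approx|u_0|\) and \(u(t)\) satisfies the same hypothesis as \(u_0\). Mass, momentum and energy are conserved, and the solution is Lipschitz in \(L^2\) as a function of the data, on sets where the hypotheses hold uniformly. In case (A) we also have \(u_x,q_{xx}\in C([-T,T];L^\infty)\).
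\end{thm}

\begin{rem}
Put \(p=x_0^2-x^2\) and let \(f\) be non-zero on \(\bar I\).

For \(s=1\) the condition on \(m\) is automatic: take a multiple of \(|u_0|\). By Cauchy's estimates and Lemma~\ref{lem:gevrey} below, this case contains \(S\). It is strictly larger, since it contains \(p(2+\sin\log p)\), for which \(\partial_zw_0\) does not decay.

Case (A) also contains \(p\jb{\log p}^{1-s}f\) for every \(f\) of Gevrey order \(s\) on \(\bar I\).

Case (B) contains \(p^{1+\kappa}f\) for every \(\kappa>0\) and \(f\in C^{n+3}(\bar I)\), where
\begin{equation}\label{n}
n=\bigl\lceil\tfrac32\bigl(1+\tfrac1\kappa\bigr)\bigr\rceil.
\end{equation}
It was suggested in~\cite{HM}, without proof, that the polynomial weights of~\cite{GHM2} would handle such power laws. The same paper mentions related work in progress of Jeong and Oh.
\end{rem}

The next result shows that the Gevrey order in (A) cannot be increased, and that the number of derivatives in (B) cannot be lowered by more than four.

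\begin{thm}[Necessary regularity]\label{thm:nec}
Let \(u\) be a Lipschitz solution on an open interval containing \(0\).
\begin{enumerate}
\item If \(|u_0|\approx d\jb{\log d}^{1-s}\) with \(s>1\), then each \(u(t)\) is locally of Gevrey order \(\sigma\) in \(I\), for every \(\sigma>s\).
\item If \(|u_0|\approx d^{1+\kappa}\) with \(\kappa>0\), then \(u(t)\in H^{n-1}_{\rm loc}(I)\), with \(n\) as in \eqref{n}.
\end{enumerate}
\end{thm}

It was also asked in~\cite{HM} whether the solutions of Theorem~\ref{thm:HM} can lose their regularity in finite time, as happens for degenerate KdV equations~\cite{ZR,GHM2}. They can, even arbitrarily close to the breather.

\begin{thm}[Finite time breakdown]\label{thm:breakdown}
Let \(u\not\equiv0\) be a strong solution on \((T_-,T_+)\ni0\), supported in \(\bar I\).
\begin{enumerate}
\item If \(\mu\le0\), or if \(\mu=1\) and \(x_0<\pi/\sqrt2\), then \(T_+-T_-\le C(x_0)/M\).
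\item Let \(\mu=1\), \(x_0=\pi/\sqrt2\), and \(V_0=\int_I\tan(x/\sqrt2)\,v(0,x)\,dx\). If \(\pm V_0>0\), then \(|T_\pm|\le2\pi/(3|V_0|)\). If \((T_-,T_+)=\R\), then \(u\) is a breather \eqref{breather}.
\end{enumerate}
\end{thm}

For example, if \(\epsilon>0\) then \(u_0=e^{-i\epsilon x^2}\phi_\omega\) has \(V_0=4\pi\epsilon\omega\). By Theorem~\ref{thm:iff}, it has no Lipschitz solution beyond time \(1/(6\epsilon\omega)\).

\begin{rem}
The non-existence statements concern Lipschitz solutions. We do not know whether non-analytic data with linear decay have rougher solutions of finite energy, or whether solutions continue in such a class after breakdown. We also leave open the endpoint \(\sigma=s\) in Theorem~\ref{thm:nec}(1) and the exact number of derivatives needed for power laws.
\end{rem}

\subsection*{Outline of the proof}
From~\cite{HM} we take the coordinate \(dy=dx/|u|\), the unknown \(w=\bar uu_x/|u|\), and the use of a shrinking radius of analyticity. The additional structure we exploit is that the derivative loss in the equation for \(w\) is removed exactly by the factor \(u^2\bar u^{-1/2}\), whose modulus is \(|u|^{3/2}\). This is a gauge transformation in the spirit of Hayashi and Ozawa~\cite{HO}.

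Heuristically, a wave packet of frequency \(\xi\) reaches \(|y|\approx|\xi|\) in unit time, and its contribution to \(w\) is then amplified by \(|u|^{-3/2}\). Keeping \(w\) bounded should therefore require frequency decay that matches the spatial decay of \(u_0\). Degenerating wave packets of this kind underlie~\cite{JO}. For linear equations, the link between such amplification and Gevrey classes is due to Kajitani and Baba~\cite{KB}; see also Dreher~\cite{Dr}.

For existence, we estimate \(\partial_y^kw\) with a weight that uses the gauge where \(|u|\) is not too small relative to \(k\). A shrinking radius absorbs the error elsewhere. For the converse, the gauged unknown solves a Schr\"odinger equation with no derivatives in the nonlinearity, and it decays like \(|u|^{3/2}\). A virial estimate trades this decay for derivatives. Smoothing caused by decay goes back to Hayashi and Saitoh~\cite{HS} (see also~\cite{Ch}), and Kondo and Okamoto~\cite{KO} used a smoothing effect to prove non-existence for semilinear equations on the torus. Breakdown follows from a moment argument, as in~\cite{ZR}, here with a singular weight adapted to the breather.

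Section~\ref{sec:reform} reformulates the problem, with the computations placed in Appendix~\ref{app}. Section~\ref{sec:linear} contains two linear estimates. We prove existence in Section~\ref{sec:exist}, necessity in Section~\ref{sec:nec}, and breakdown in Section~\ref{sec:break}.

\section{Reformulation of the problem}\label{sec:reform}

\subsection{Lipschitz and strong solutions}

\begin{lem}\label{lem:support}
A Lipschitz solution satisfies \(|u(t,x)|\approx|u(0,x)|\), uniformly for \(x\in\R\) and \(t\) in a compact interval.
\end{lem}

\begin{proof}
Fix \(t_0,x\) and \(\delta>0\). Let \(R=|u(t_0,x)|+\delta\) and \(A(t)=\int u(t,x+R\xi)\phi(\xi)\,d\xi\), where \(\phi\in C_c^\infty(-1,1)\) is non-negative with integral one. Since \(|u|\lesssim|A|+R\) on \([x-R,x+R]\), equation \eqref{weak} gives
\[
|A'|\lesssim R^{-1}(|A|+R)^2+|A|+R,\qquad|A(t_0)|\lesssim R.
\]
Hence \(|u(t,x)|\lesssim R\) for \(|t-t_0|\le T_1\), where \(T_1\) depends only on the bounds for \(u,u_x\). Send \(\delta\to0\), exchange \(t\) and \(t_0\), and iterate.
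\end{proof}

The conservation laws and the difference estimate in the next lemma are from~\cite{HM}.

\begin{lem}\label{lem:strong}
Compactly supported strong solutions conserve \(M,P,H\), and for \(a\in C^3(\R)\) they satisfy
\begin{equation}\label{moment}
\frac d{dt}\int av\,dx=\int a'\bigl(\tfrac32|q_x|^2-\mu\rho^2\bigr)-\tfrac12a'''\rho^2\,dx.
\end{equation}
Any two of them obey \(\|u_1(t)-u_2(t)\|_{L^2}\le e^{C|t|}\|u_1(0)-u_2(0)\|_{L^2}\), where \(C\) depends only on the \(W^{2,\infty}\) bounds for \(u_1^2,u_2^2\).
\end{lem}

\begin{proof}
With the bounded function \(Q=q_{xx}+2\mu q\) we have \(iu_t=\frac12\bar uQ\) and \(iq_t=\rho Q\). Thus \(\dot M=\Im\int\bar qQ=0\) and \(\dot H=-\frac12\Re\int\bar Qq_t=0\). Next,
\[
\frac d{dt}\int av=2\Im\int u_t(2a\bar u_x+a'\bar u)=-\Re\int Q(a\bar q_x+a'\bar q).
\]
Integration by parts gives \eqref{moment}, and \(a=1\) gives \(\dot P=0\). Finally, since \(\Im\int(\bar q_1+\bar q_2)(Q_1+Q_2)=0\),
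\[
\frac d{dt}\|u_1-u_2\|_{L^2}^2=-\Im\int\bar u_1\bar u_2(Q_1+Q_2)=\tfrac12\Im\int(\bar u_1-\bar u_2)^2(Q_1+Q_2),
\]
and Gronwall's inequality applies.
\end{proof}

\subsection{Changes of variable}
On \(I\) we define
\[
L:=\log u,\qquad D:=|u|\partial_x,\qquad w:=DL=\alpha+i\beta,\qquad dy:=\frac{dx}{|u|},
\]
with \(\alpha,\beta\) real. Note that \(|w|=|u_x|\) and \(D\rho=2\alpha\rho\). Equation \eqref{QLS} is the case \(\epsilon=0\) of
\begin{equation}\label{reg}
L_t=(\epsilon-i)\rho L_{xx}-i(2\rho L_x^2+\mu\rho),\qquad0\le\epsilon\le1.
\end{equation}
Set
\[
\gamma:=\beta+\epsilon\alpha,\qquad c:=3\alpha\beta-\epsilon\alpha^2,\qquad N:=2w^2-|w|^2+\mu\rho,\qquad\cT:=\partial_t+\gamma D.
\]
Smooth solutions of \eqref{reg} satisfy\footnote{The coefficient of \(|w|^2\) in \(N\) is printed as \(\frac12\) in the arXiv version of~\cite{HM}. Its value plays no role there, but the cancellations below depend on it.}
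\begin{equation}\label{identities}
(\log|u|)_t=D\gamma+c,\qquad[\cT,D]=cD,\qquad\cT L=(\epsilon-i)Dw-iN.
\end{equation}
For functions \(F\) with sufficient decay we also have
\begin{equation}\label{reynolds}
\frac d{dt}\int F\,dy=\int(\cT F-cF)\,dy.
\end{equation}
Applying \(D^{k+1}\) to the equation for \(L\), we find that \(f_k:=D^kw\) solves
\begin{equation}\label{fk}
\cT f_k=(\epsilon-i)D^2f_k-i(4w-\bar w)Df_k+iwD\bar f_k+R_k,
\end{equation}
where
\begin{equation}\label{Rk}
R_k=-i\sum_{j=1}^k\binom{k+1}j(2f_j-\bar f_j)f_{k+1-j}+\sum_{j=0}^k\binom{k+1}{j+1}D^jc\,f_{k-j}-2i\mu D^k(\alpha\rho).
\end{equation}

\begin{lem}\label{lem:gevrey}
Let \(s\ge1\) and let \(u\) be smooth and non-zero on \(I\), tending to zero at \(\pm x_0\). Then \(u\) satisfies \eqref{gevrey} if and only if \(|D^kw|\le C_1^{k+1}(k!)^s\) for all \(k\ge0\) and some \(C_1\). Each constant is controlled by the other.
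\end{lem}

\begin{proof}
Either condition bounds \(u_x\). Given \(x_1\in I\), put \(\tilde u(\xi)=u(x_1+|u(x_1)|\xi)/|u(x_1)|\). Both conditions are invariant under this rescaling, and \(\frac12\le|\tilde u|\le2\) on an interval about \(0\) that does not depend on \(x_1\). On that interval, the first condition is a Gevrey bound for \(\tilde u\) as a function of \(\xi\). The second is a Gevrey bound for \(\log\tilde u\) as a function of \(\int d\xi/|\tilde u|\). These are equivalent because Gevrey classes are stable, with uniform bounds, under integration, composition and inversion~\cite{Ko}.
\end{proof}

\subsection{The gauge}
Now let \(\epsilon=0\), and define
\[
G:=e^{2L-\frac12\bar L},\qquad\Gamma:=2w-\tfrac12\bar w,\qquad\psi:=Gw,
\]
so that \(|G|=|u|^{3/2}\) and \(DG=\Gamma G\). We use the same letter for a function in either coordinate system. The following lemma is proved in Appendix~\ref{app}.

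\begin{lem}\label{lem:gauge}
Let \(u\) be a Lipschitz solution on a compact interval \(J\). There is a locally bi-Lipschitz change of variables \((t,x)\mapsto(t,y)\) from \(J\times I\) onto \(J\times\R\) in which \(D=\partial_y\) and \(\cT=\partial_t+b\partial_y\), where \(b\) is real and \(b_y=-c\in L^\infty\). With \(\cP:=\partial_t+b\partial_y+i\partial_y^2\) we have, in distributions,
\begin{equation}\label{psi}
\cP\psi=G\Pi,\qquad\Pi:=cw-2i\mu\alpha\rho+iw\bigl(\Gamma^2-2N-\tfrac12\bar N\bigr).
\end{equation}
\end{lem}

The point is that \(\Pi\) is a polynomial in \(w,\bar w,\rho\), with no derivatives.

\section{Linear estimates}\label{sec:linear}

The first estimate will give existence. In it, \(\|\cdot\|\) denotes the norm of \(L^2(I,dx)\).

\begin{prop}\label{prop:energy}
Let \(u\) be a smooth solution of \eqref{reg} with \(|w|+|Dw|\le B\), and let \(h=h(x)>0\) be locally Lipschitz with \(|Dh|\le Bh\). Suppose that \((f,R)\) solves \eqref{fk} in place of \((f_k,R_k)\), and that \(huR\) and \(huD^jf\), \(j\le2\), are bounded in \(L^2\). Then
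\begin{equation}\label{energy}
\frac d{dt}\|huf\|^2+\epsilon\|huDf\|^2\le C(B)\|huf\|^2+\|huf\|\bigl(4\|(Dh)uDf\|+2\|huR\|\bigr).
\end{equation}
\end{prop}

\begin{proof}
Put \(\Omega=h^2|u|^3\), so that \(\|huf\|^2=\int\Omega|f|^2\,dy\). By \eqref{identities}, \(|\cT\Omega|+|D\Omega|\lesssim\Omega\). Apply \eqref{reynolds} and note that \(-i(4w-\bar w)=-3i\alpha+5\beta\). The terms \(-iD^2f\) and \(-3i\alpha Df\) together contribute
\[
\int(6\alpha\Omega-2D\Omega)\Im(\bar fDf)\,dy=-4\int h(Dh)|u|^3\Im(\bar fDf)\,dy.
\]
The terms \(5\beta Df\) and \(iwD\bar f\) contribute
\[
-5\int D(\Omega\beta)|f|^2\,dy-\Re\int iD(\Omega w)\bar f^2\,dy=O(\|huf\|^2).
\]
The viscous term contributes \(-2\epsilon\|huDf\|^2-2\epsilon\Re\int(D\Omega)\bar fDf\,dy\). Cauchy--Schwarz gives \eqref{energy}.
\end{proof}

For the second estimate, let \(u\) be as in Lemma~\ref{lem:gauge}. Call \(g\in C^2(I)\) \emph{admissible} if \(g'>0\) and \(|u_0g''|\lesssim g'\), and set
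\[
g^\flat:=|u_0|g',\qquad g^\sharp:=g^\flat+g^2/g^\flat.
\]
By Lemma~\ref{lem:support} we have \(g_y\approx g^\flat\) and \(|g_{yy}|\lesssim g^\flat\). Also \(|\partial_y\log g^\flat|+|\partial_y\log g^\sharp|\lesssim1\), so both weights are essentially constant on unit intervals in \(y\).

\begin{prop}\label{prop:smoothing}
Let \(g\) be admissible and let \(\eta=\eta(t)\ge0\) be Lipschitz and vanish at the ends of \(J\). If \(\cP f=F\) with \(f,F\in L^2(g^\sharp\,dy\,dt)\), then
\begin{equation}\label{smoothing}
\sup_t\int\eta^2g^\flat|f|^2\,dy+\iint\eta^2g^\flat|f_y|^2\,dy\,dt\lesssim\iint g^\sharp\bigl((\eta^2+\dot\eta^2)|f|^2+\eta^2|F|^2\bigr)\,dy\,dt.
\end{equation}
The constant depends only on the bounds for \(u\) and on the constant in the definition of admissibility.
\end{prop}

\begin{proof}
Mollify \(f\) in \(y\) at scale \(\delta\). The commutator with \(b\partial_y\) is at most \(C\|b_y\|_{L^\infty}\delta^{-1}\int_{|y'-y|\le\delta}|f|\,dy'\), which the right-hand side of \eqref{smoothing} controls. We may therefore assume that all \(y\)-derivatives of \(f\) lie in \(L^2(g^\sharp\,dy\,dt)\).

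A function \(\Omega\) of \(x\) alone satisfies \(\cT\Omega=\beta\Omega_y\). Integration by parts then gives
\begin{align*}
\frac d{dt}\int g\Im(\bar ff_y)&=\int-2g_y|f_y|^2-g_{yy}\Re(\bar ff_y)+\beta g_y\Im(\bar ff_y)+2g\Im(\bar Ff_y)-g_y\Im(\bar fF),\\
\frac d{dt}\int g^\flat|f|^2&=\int(\beta g^\flat_y-cg^\flat)|f|^2-2g^\flat_y\Im(\bar ff_y)+2g^\flat\Re(\bar fF).
\end{align*}
These identities are justified by first multiplying the weights by a cutoff \(\chi(z(x)/R)\) and then sending \(R\to\infty\).

Multiply the first identity by \(\eta^2\) and integrate in time. Since \(|g|\le(g^\flat g^\sharp)^{1/2}\), Cauchy--Schwarz bounds the second term on the left of \eqref{smoothing}. The second identity, multiplied by \(\eta^2\), then bounds the first.
\end{proof}

\section{Proof of Theorem~\ref{thm:LWP}}\label{sec:exist}

The equation is invariant under \(u(t)\mapsto\bar u(-t)\), so we consider \(t\ge0\). Since \(|u_0|\approx m\lesssim d\), the function \(z\) maps \(I\) onto \(\R\).

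\subsection{The regularized equation}
Let \(\epsilon>0\) and suppose that all \(z\)-derivatives of \(w_0\) are bounded. In the variable \(z\), equation \eqref{reg} for \(Z=L-L(0)\) reads
\[
Z_t=e^{2\Re Z}\Bigl[(\epsilon-i)(\partial_z-\Re w_0)(Z_z+w_0)-2i(Z_z+w_0)^2-i\mu|u_0|^2\Bigr],\qquad Z(0)=0.
\]
This is a quasilinear parabolic system on \(\R\) with smooth bounded coefficients. By the standard theory~\cite{Ei,Lu}, it has a local solution with all derivatives bounded, which continues as long as \(Z\) stays bounded in \(C^{2,1/2}(\R)\). If \(w_0\in H^\infty(dz)\), then \(Z\) remains in \(H^\infty(dz)\).

We prove estimates uniform in \(\epsilon\) under the bootstrap assumption
\begin{equation}\label{boot1}
\tfrac12|u_0|\le|u|\le2|u_0|.
\end{equation}
By \eqref{identities}, a bound for \(w\) and \(Dw\) recovers \eqref{boot1} on a short time interval.

\subsection{Case (A)}
Let \(\ell_k=(k+1)^{s-1}\). For \(z_0\in\R\) define
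\[
h_k=\max\bigl\{m^{-3/2},e^{(s-1)k/2}\bigr\}\Bigl\langle\frac{z-z_0}{\ell_k}\Bigr\rangle^{-1},\qquad\|f\|_k:=\sup_{z_0}\|h_kuf\|_{L^2(dx)}.
\]
Wherever the maximum is not constant we have \(|\log m|\ge(s-1)k/3\), and so \(|D\log m|\lesssim|m'|\lesssim\ell_k^{-1}\). Hence, uniformly in \(k\) and \(z_0\),
\begin{equation}\label{hk}
|Dh_k|\lesssim\ell_k^{-1}h_k,\qquad h_k\le h_{k+1}\lesssim h_k,\qquad h_k\lesssim2^{(s-1)(k-l)}h_l\quad\text{for }\tfrac k2\le l\le k.
\end{equation}
Moreover \(h_0^2|u|^2\,dx\approx\jb{z-z_0}^{-2}\,dz\), so that
\begin{equation}\label{sob}
\|f\|_{L^\infty}\lesssim\|f\|_0+\|Df\|_0,\qquad\|f\|_k\lesssim e^{(s-1)k/2}\ell_k^{1/2}\|f\|_{L^\infty}.
\end{equation}

Fix an integer \(K\ge\max\{4,1/\epsilon\}\). For \(0<\tau\le1\) set
\[
a_k=\frac{\tau^{(k-1)_+}(k+1)^{2s}}{(k!)^s},\qquad X[f]=\sum_{k=0}^Ka_k\|D^kf\|_k,\qquad Y[f]=\sum_{k=0}^K(k+1)a_k\|D^kf\|_k.
\]
By Lemma~\ref{lem:gevrey} and \eqref{sob}, there is a constant \(X_0\) such that \(X[w]\le X_0\) at \(t=0\), for all \(K\) and all small \(\tau\).

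\begin{lem}\label{lem:nonlinear}
If \(\tau X[w]\) is sufficiently small, then uniformly in \(K\), \(\tau\) and \(\epsilon\),
\[
\sum_{k=0}^Ka_k\|R_k\|_k\lesssim\tau^{-1}(1+X[w])^2\,Y[w].
\]
\end{lem}

\begin{proof}
Let \(j\le l\) and \(k=j+l\). Since \(\binom kj\ge2^j\), we have \(\binom kj^{1-s}2^{(s-1)j}\le1\). Therefore \eqref{hk} gives
\begin{equation}\label{prod}
a_k\binom kj\|D^jf\,D^lg\|_k\lesssim\frac{\tau^j}{(j!)^s}\|D^jf\|_{L^\infty}\;a_l\|D^lg\|_l.
\end{equation}
The number \(\tau^j/(j!)^s\) is at most each of \(a_j\), \(a_{j+1}\) and \(\tau^{-1}a_{j+2}\). By \eqref{sob},
\begin{equation}\label{low}
\sum_{j=0}^{K-2}\frac{\tau^j}{(j!)^s}\bigl(\|D^jf\|_{L^\infty}+\tau\|D^{j+1}f\|_{L^\infty}\bigr)\lesssim X[f].
\end{equation}
It follows that
\[
X[fg]\lesssim X[f]X[g],\qquad Y[fg]\lesssim X[f]Y[g]+Y[f]X[g].
\]
The same bounds hold if the terms in the Leibniz rule are replaced by their absolute values.

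In the first sum of \eqref{Rk}, each term is a product of factors of orders \(1\le j\le l\) with \(j+l=k+1\). Use \(\binom{k+1}j\le2(l+1)\binom k{j-1}\), and apply \eqref{prod} to \(D^{j-1}(Dw)\,D^lw\). By \eqref{low}, the total contribution is \(O(\tau^{-1}X[w]Y[w])\).

In the second sum, \(\binom{k+1}{j+1}\le(k+1)\binom kj\). Its contribution is therefore at most a multiple of \(X[c]Y[w]+Y[c]X[w]\lesssim X[w]^2Y[w]\).

The last term contributes \(O(X[w]X[\rho])\). Since \(D\rho=2\alpha\rho\) and \(a_{k+1}\lesssim\tau a_k\) for \(k\ge1\), we have
\[
X[\rho]\lesssim1+X[w]+\tau X[w]X[\rho].
\]
The smallness assumption gives \(X[\rho]\lesssim1+X[w]\).
\end{proof}

Fix \(\tau_0\) with \(\tau_0X_0\) small, and let \(\tau=\tau_0e^{-\Lambda t}\) for \(0\le t\le1/(4\Lambda)\), with \(\Lambda\) to be chosen. In addition to \eqref{boot1}, assume that \(X[w]\le2X_0\). From now on constants may depend on \(X_0\) and \(\tau_0\), but not on \(K,\epsilon,\Lambda\). In particular \(w\) and \(Dw\) are bounded.

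Apply Proposition~\ref{prop:energy} with \(h=h_k\), integrate in time, and take the supremum over \(z_0\). The function \(\|f_k\|_k\) is Lipschitz in \(t\), and for almost every \(t\) we obtain
\begin{align*}
\tfrac d{dt}\|f_k\|_k&\le C\|f_k\|_k+C\ell_k^{-1}\|f_{k+1}\|_{k+1}+\|R_k\|_k\qquad(k<K),\\
\tfrac d{dt}\|f_K\|_K&\le C\epsilon^{-1}\|f_K\|_K+\|R_K\|_K.
\end{align*}
In the second line, the viscous term in \eqref{energy} was used to absorb \(Df_K\). Now
\[
\ell_k^{-1}a_k\lesssim(k+2)a_{k+1},\qquad\epsilon^{-1}\le K,\qquad\dot a_k\le-\Lambda(k-1)a_k.
\]
Summing in \(k\) and using Lemma~\ref{lem:nonlinear}, we find
\[
\tfrac d{dt}X[w]\le2\Lambda X[w]+(C_2-\Lambda)Y[w].
\]
Taking \(\Lambda=C_2\) gives \(X[w]\le e^{1/2}X_0\). This closes the bootstrap on an interval \([0,T]\) that does not depend on \(K\) or \(\epsilon\), and the continuation criterion shows that the solution exists there. As \(K\) is arbitrarily large, \eqref{sob} yields
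\begin{equation}\label{Abound}
|D^kw|\le C^{k+1}(k!)^s\qquad\text{on }[0,T]\times I.
\end{equation}

\subsection{Case (B)}
First suppose that \(w_0\in H^\infty(dz)\). For \(0\le k\le n+2\) put
\[
e_k=\tfrac3{2n}(k-2)_+,\qquad h_k=m^{e_k-3/2},\qquad\cN=\sum_{k=0}^{n+2}\|h_kuf_k\|_{L^2(dx)}\approx\sum_{k=0}^{n+2}\|m^{e_k}f_k\|_{L^2(dy)}.
\]
Then \(h_{n+2}=1\), while \(|Dh_k|\lesssim|m'|h_k\lesssim h_{k+1}\) for \(k<n+2\). Sobolev embedding gives
\begin{equation}\label{sobB}
\|m^{e_{j+1}}f_j\|_{L^\infty}\lesssim\cN\qquad(j\le n+1).
\end{equation}
In particular \(\cN\) bounds \(w\) and \(Dw\).

Up to conjugates and a factor of \(\rho\), each term of \(R_k\) is a product \(f_{j_1}f_{j_2}\cdots\) with \(j_1\ge j_2\ge\cdots\). Either there are two factors of positive order with \(j_1+j_2=k+1\), or the orders sum to at most \(k\). In both cases
\[
(j_1-2)_++\sum_{l\ge2}(j_l-1)_+\le(k-2)_+.
\]
Estimate the first factor in \(L^2\) and the others by \eqref{sobB}. This gives \(\|h_kuR_k\|_{L^2(dx)}\le C(\cN)\), and Proposition~\ref{prop:energy} yields \(\dot\cN\le C(\cN)\). So \(\cN\) is bounded and \eqref{boot1} holds on a time interval independent of \(\epsilon\). Since \(\cN\) controls \(w\) in \(H^2(dy)\), the solution exists on that interval.

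For general data, mollify \(\log u_0\) in \(z\) at scale \(\epsilon\) and call the result \(\log u_0^\epsilon\). Regard \(u_0^\epsilon\) and \(m\) as functions of \(x^\epsilon=\int_0^z|u_0^\epsilon|\,dz'\). We have \(|\log u^\epsilon_0-\log u_0|\lesssim\epsilon\) and \(|\partial_z\log m|\lesssim1\). Hence hypothesis (B) holds uniformly, on intervals that converge to \(I\), and \(u_0^\epsilon\to u_0\) uniformly. The new \(w_0\) lies in \(H^\infty(dz)\), so the preceding estimates apply.

\subsection{Passage to the limit}
In both cases the approximate solutions are bounded in \(L^\infty_tH^5_{\rm loc}(I)\) and are uniformly Lipschitz in time. A subsequence converges in \(C_tC^2_{\rm loc}(I)\) to a solution of \eqref{QLS} on \([0,T]\times I\). The limit inherits \eqref{boot1}, together with \eqref{Abound} or the bound for \(\cN\). On \(I\) we have
\begin{equation}\label{qxx}
u_x=\frac u{|u|}w,\qquad q_{xx}=\frac{2q}\rho\bigl(Dw+2w^2-\alpha w\bigr),
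\end{equation}
and both are bounded. Since \(u\) and \(q_x\) tend to zero at \(\pm x_0\), the extension of \(u\) by zero is a strong solution.

In case (A), Lemma~\ref{lem:gevrey} gives \eqref{gevrey} for \(u(t)\). Also, by \eqref{identities}, \eqref{fk} and \eqref{Abound}, the expressions in \eqref{qxx} have bounded time derivatives. The remaining assertions follow from Lemmas~\ref{lem:support} and~\ref{lem:strong}.\qed

\section{Proof of Theorems~\ref{thm:iff} and~\ref{thm:nec}}\label{sec:nec}

Let \(u\) be a Lipschitz solution on a compact interval \(J\). We work in the coordinates of Lemma~\ref{lem:gauge}.

\subsection{Gaining one derivative}
For a weight \(\Omega\) define
\[
E_k(t;\Omega):=\int\Omega|u|^3\Bigl(1+\sum_{j\le k}|\partial_y^jw|^2\Bigr)\,dy.
\]

\begin{lem}\label{lem:gain}
If \(g\) is admissible and \(J'\) is a compact interval in the interior of \(J\), then
\[
\sup_{t\in J'}E_k(t;g^\flat)+\int_{J'}E_{k+1}(t;g^\flat)\,dt\lesssim_{k,J'}\int_JE_k(t;g^\sharp)\,dt.
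\]
\end{lem}

\begin{proof}
Consider a monomial in \(\rho\) and the derivatives of \(w,\bar w\) that contains at most \(k\) derivatives in total. Since \(w\) is bounded, the Gagliardo--Nirenberg inequality bounds its \(L^2\) norm on any unit interval by a multiple of \(1+\|w\|_{H^k}\) on that interval. The function \(G^{-1}\partial_y^k\psi-\partial_y^kw\) is a sum of such monomials with at most \(k-1\) derivatives. Induction on \(k\) therefore gives
\begin{equation}\label{equiv}
E_k(t;\Omega)\approx\int\Omega\Bigl(|u|^3+\sum_{j\le k}|\partial_y^j\psi|^2\Bigr)\,dy\qquad\text{for }\Omega=g^\flat,g^\sharp.
\end{equation}
Differentiating \eqref{psi}, we obtain
\begin{equation}\label{Fk}
\cP\partial_y^k\psi=F_k:=\partial_y^k(G\Pi)+\sum_{j=0}^{k-1}\binom k{j+1}\partial_y^jc\;\partial_y^{k-j}\psi.
\end{equation}
The monomials in \(G^{-1}F_k\) have at most \(k\) derivatives, so \(\int g^\sharp|F_k|^2\,dy\lesssim E_k(t;g^\sharp)\). Now apply Proposition~\ref{prop:smoothing} to \(\partial_y^j\psi\) for each \(j\le k\). The lemma follows from \eqref{equiv}, since \(\int\Omega|u|^3\,dy\approx\int\Omega|u_0|^2\,dx\) at every time.
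\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}(2)]
Let \(n_*=\frac32(1+\frac1\kappa)\) and \(\zeta=\int_0^x(x_0^2-\xi^2)^{-1-\kappa}\,d\xi\). Then \(dy\approx d\zeta\) and \(|u|^3\approx\jb\zeta^{-2n_*}\). Choose \(a\) with \(n-2<a<n_*-1\). For \(0\le k\le n-2\), the weight \(g_k=\zeta\jb\zeta^{2(a-k)-1}\) is admissible, with
\[
g_k^\flat\approx\jb\zeta^{2(a-k)-1},\qquad g_k^\sharp\approx\jb\zeta^{2(a-k)+1}.
\]
Thus \(E_0(t;g_0^\sharp)\lesssim1\) and \(g_{k+1}^\sharp\approx g_k^\flat\). Iterating Lemma~\ref{lem:gain} bounds \(w\) in \(H^{n-2}_{\rm loc}(dy)\) on \(J'\). By the chain rule, \(u\) is bounded in \(H^{n-1}_{\rm loc}(I)\).
\end{proof}

\subsection{Smoothness}
From now on \(|u_0|\approx d\jb{\log d}^{1-s}\) with \(s\ge1\). Put
\[
r=\log\frac{x_0+x}{x_0-x},\qquad\ell=(8s+\jb r)^{s-1},
\]
so that \(|u|\approx e^{-|r|}/\ell\) and \(dy\approx\ell\,dr\). Suppose that \(\vartheta(r)>0\) satisfies \(|(\log\vartheta)'|\le1\) and \(|(\log\vartheta)''|\lesssim1\). For \(r_0\in\R\), choose the sign so that \(\pm r_0\ge0\), and define
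\begin{equation}\label{g}
g=\pm e^{\pm3r}\vartheta(r)\sech(r-r_0).
\end{equation}
Then \(dg/dr\approx|g|\). Hence \(g\) is admissible, uniformly in \(r_0\), with \(g^\flat\approx|g|/\ell\) and \(g^\sharp\approx\ell|g|\). It follows that
\begin{equation}\label{window}
g^\sharp|u|^3\lesssim\ell^{-2}\vartheta\sech(r-r_0)\quad\text{everywhere},\qquad g^\flat|u|^3\approx\ell^{-4}\vartheta\quad\text{if }|r-r_0|\le1.
\end{equation}

Let \(g_k\) be given by \eqref{g} with \(\vartheta=(A_k+\jb r)^{(s-1)(1-2k)}\approx_k\ell^{1-2k}\), where \(A_k\) is large. Again \(E_0(t;g_0^\sharp)\lesssim1\) and \(g^\sharp_{k+1}\approx g_k^\flat\). Lemma~\ref{lem:gain} and Sobolev embedding give \(|\partial_y^kw|\lesssim_k\ell^{k+5/2}\) on \(J'\), for every \(k\). Interpolating on unit intervals between \(w\in L^\infty\) and a very high derivative, we obtain
\begin{equation}\label{smooth}
|\partial_y^kw|\lesssim_{k,\delta}\ell^{(1+\delta)k}\qquad\text{for all }k\ge0,\ \delta>0.
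\end{equation}
After shrinking \(J\), we may assume that \eqref{smooth} holds on \(J\) and that \(|J|\le1\).

\subsection{Gevrey and analytic bounds}
Fix \(\sigma>s\) if \(s>1\), and take \(\sigma=1\) if \(s=1\). For \(0<\lambda\le1\) define
\[
\tau(t)=\lambda\dist(t,\partial J),\qquad\theta_k=\frac{\tau^k}{k!}\bigl(8\sigma(k+1)+\jb r\bigr)^{-(\sigma-1)k}.
\]

\begin{prop}\label{prop:gevrey}
If \(\lambda\) is sufficiently small, then \(\theta_k|\partial_y^kw|\lesssim1\) on \(J\times\R\), uniformly in \(k\).
\end{prop}

\begin{proof}
Directly from the definition, we have
\begin{gather}
\binom{j+l}j\theta_{j+l}\le\theta_j\theta_l,\qquad\binom{j+l}j\theta_{j+l-2}\lesssim\theta_j\theta_{l-2}\quad\text{if }l\ge\max\{j,2\},\label{th1}\\
\ell\bigl((k+1)\theta_{k+1}+|\partial_t\theta_{k+1}|\bigr)\le2\lambda\theta_k,\qquad|\partial_r\log\theta_k|\le\tfrac18,\qquad|\partial_r^2\log\theta_k|\lesssim1,\label{th2}
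\end{gather}
where \(\partial_t\) is taken at fixed \(r\). Let \(\|f\|_2\) and \(\|f\|_{\infty,2}\) denote the suprema over \(r_0\) of the \(L^2_tL^2_y\) and \(L^\infty_tL^2_y\) norms of \(f\) on \(\{t\in J,\ |r-r_0|\le1\}\).

\emph{Step 1: An algebra norm.} We consider finitely many functions \(f\), each equal to \(G^e\) times a polynomial in \(w,\bar w,\rho\), with \(e\) an integer. For such a function write \(f^{(k)}:=G^{-e}\partial_y^kf\). By \eqref{smooth}, \(|f^{(k)}|\lesssim_{k,\delta}\ell^{(1+\delta)k}\). Choose \(\delta\) small and \(k_0\ge3\) large so that
\[
(s-1)\bigl((1+\delta)k+\tfrac12\bigr)\le(\sigma-1)(k-2)\qquad\text{for all }k\ge k_0.
\]
For \(K\ge2k_0\) define
\[
\tn f_K:=\sum_{k=0}^{K-2}\|\theta_kf^{(k)}\|_{L^\infty}+\sum_{k=k_0}^K\|\theta_{k-2}f^{(k)}\|_2.
\]
By our choices, each individual term is bounded independently of \(\lambda\). Below, constants are independent of \(K\) and \(\lambda\).

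We claim that
\begin{equation}\label{alg}
\tn{f_1f_2}_K\lesssim1+\tn{f_1}_K\tn{f_2}_K,
\end{equation}
and that this remains true with absolute values in the Leibniz rule. For the first sum, use the first inequality in \eqref{th1}. In the second sum, the terms with \(k<2k_0\) are \(O(1)\). If \(k\ge2k_0\), each Leibniz term has one factor of order \(l\ge k/2\ge k_0\) and one of order \(j\le K-2\). Put these in \(L^2\) and \(L^\infty\) respectively, and use the second inequality in \eqref{th1}. This proves the claim.

Now set
\[
Y_K:=\tn G_K+\tn{G^{-1}}_K+\tn\rho_K+\sum_{k=k_0}^K\Bigl(\|\theta_{k-2}\psi^{(k)}\|_2+\|\theta_{k-2}\psi^{(k-1)}\|_{\infty,2}\Bigr).
\]
Sobolev embedding in \(y\) gives
\[
\|\theta_k\psi^{(k)}\|_{L^\infty}\lesssim\|\theta_{k-1}\psi^{(k)}\|_{\infty,2}+\|\theta_k\psi^{(k+1)}\|_{\infty,2}\qquad(k\ge1),
\]
and so \(\tn\psi_K\lesssim1+Y_K\). Since \(w=G^{-1}\psi\), it follows from \eqref{alg} that
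\begin{equation}\label{poly}
\tn f_K\lesssim(1+Y_K)^p\qquad\text{for }f=w,\ c,\ G\Pi,\ G_y,\ (G^{-1})_y,\ \rho_y,
\end{equation}
where \(p\) is an absolute constant.

\emph{Step 2: Induction on \(K\).} Since \(\theta_{k+1}\le2\lambda\theta_k\), we have
\[
\tn f_{K+1}\lesssim1+\lambda\tn{f_y}_K\qquad\text{for }f=G,\ G^{-1},\ \rho.
\]
For \(k_0\le k\le K\), write \(\theta_{k-1}=\eta(t)\tilde\vartheta(r)\). Apply Proposition~\ref{prop:smoothing} to \eqref{Fk}, with the weight \eqref{g} and \(\vartheta=\ell^4\tilde\vartheta^2\). This choice is permitted, uniformly in \(k\), by \eqref{th2} and \(|(\log\ell)'|\le\frac18\). Using \eqref{window} and then \eqref{th2}, we obtain
\begin{align*}
\|\theta_{k-1}\psi^{(k+1)}\|_2+\|\theta_{k-1}\psi^{(k)}\|_{\infty,2}
&\lesssim\bigl\|\ell(\theta_{k-1}+|\partial_t\theta_{k-1}|)\psi^{(k)}\bigr\|_2+\|\ell\theta_{k-1}G^{-1}F_k\|_2\\
&\lesssim\lambda\|\theta_{k-2}\psi^{(k)}\|_2+\tfrac\lambda k\|\theta_{k-2}G^{-1}F_k\|_2.
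\end{align*}
As \(\binom k{j+1}\le k\binom kj\), we also have
\[
\tfrac1k|G^{-1}F_k|\le|(G\Pi)^{(k)}|+\sum_{j=0}^k\binom kj|c^{(j)}||\psi^{(k-j)}|.
\]
Summing in \(k\) and using \eqref{alg} and \eqref{poly}, we conclude that
\[
Y_{2k_0}\le C_0,\qquad Y_{K+1}\le C_0+C\lambda(1+Y_K)^{p+1}.
\]
If \(\lambda\) is small, induction gives \(Y_K\le2C_0\) for every \(K\). The proposition now follows from \eqref{poly} with \(f=w\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}(1)]
On compact subsets of the interior of \(J\times I\), Proposition~\ref{prop:gevrey} gives \(|D^kw|\le C^{k+1}(k!)^\sigma\). The change of variables in the proof of Lemma~\ref{lem:gevrey} turns this into a Gevrey bound for \(u\) in \(x\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
That (2) implies (1) is Theorem~\ref{thm:LWP}(A) with \(s=1\) and \(m=d/x_0\).

Conversely, let \(u\) be a Lipschitz solution. When \(s=\sigma=1\) we have \(\theta_k=\tau^k/k!\). Proposition~\ref{prop:gevrey} then gives \(|D^kw|\le C^{k+1}k!\) on all of \(I\), locally uniformly in the interior of the time interval. At these times \(u\) satisfies \eqref{conic}, by Lemmas~\ref{lem:support} and~\ref{lem:gevrey}, and it is strong by \eqref{qxx}. In particular, (1) implies (2).

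For uniqueness, take two Lipschitz solutions on an interval containing \(0\). If \(0\) is an endpoint, extend both across it by the solution of Theorem~\ref{thm:LWP}. They are then strong in the interior of the interval, so they agree by Lemma~\ref{lem:strong} and continuity.

Finally, if \(u_0\) is real, a Lipschitz solution on \([0,T]\) extends to \([-T,T]\) by \(u(-t)=\bar u(t)\).
\end{proof}

\section{Finite time breakdown}\label{sec:break}

\begin{proof}[Proof of Theorem~\ref{thm:breakdown}]
On \(I\), set
\[
\nu=\frac\pi{2x_0},\qquad\varphi=\cos(\nu x),\qquad f=\frac\rho{\varphi^2},\qquad V(t)=\int_I\tan(\nu x)\,v\,dx.
\]
Since \(u\) is Lipschitz and vanishes at \(\pm x_0\), we have \(\rho\lesssim d^2\) and \(|v|+|q_x|\lesssim d\). Apply \eqref{moment} with \(a=\tan(\nu x)\chi(d/\delta)\), where \(\chi\) is smooth, vanishes near \(0\), and equals \(1\) on \([1,\infty)\). As \(|a^{(j)}|\lesssim d^{-1-j}\), all integrands are bounded uniformly in \(\delta\). Hence \eqref{moment} holds with \(a=\tan(\nu x)\).

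For this weight,
\[
a'=\nu\varphi^{-2},\qquad\tfrac12a'''\rho^2=\nu^3(3-2\varphi^2)f^2.
\]
We also have \(|q_x|^2=\rho_x^2+v^2\). An integration by parts, whose boundary term \(2\varphi\varphi'f^2\) vanishes, gives
\[
\int_I\varphi^{-2}\rho_x^2\,dx=\int_I\varphi^2f_x^2+2\nu^2f^2\,dx.
\]
Combining these, we arrive at
\begin{equation}\label{virial}
\dot V=\nu\int_I\tfrac32\varphi^{-2}v^2+\tfrac32\varphi^2f_x^2+(2\nu^2-\mu)\varphi^2f^2\,dx.
\end{equation}
By Cauchy--Schwarz, \(V^2\le x_0\int\varphi^{-2}v^2\) and \(M^2\le x_0\int\varphi^2f^2\). So whenever \(\mu\le2\nu^2\),
\begin{equation}\label{riccati}
\dot V\ge\frac{3\nu}{2x_0}V^2+\frac{\nu(2\nu^2-\mu)}{x_0}M^2.
\end{equation}

In case (1) we have \(\mu<2\nu^2\). A solution of \(\dot V\ge AV^2+B\) with \(A,B>0\) cannot stay finite on an interval of length greater than \(\pi/\sqrt{AB}\). This gives the stated bound.

In case (2), inequality \eqref{riccati} reads \(\dot V\ge\frac3{2\pi}V^2\), which gives the bound for \(T_\pm\). If the solution exists for all time, then \(V\equiv0\), and \eqref{virial} forces \(v=0\) and \(f_x=0\). By conservation of mass, \(|u|=\phi_\omega\) for a fixed \(\omega>0\). Since \(v=0\), the phase of \(u\) does not depend on \(x\). The equation then reduces to \(iu_t=\omega u\), so \(u\) is given by \eqref{breather}.
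\end{proof}

\appendix
\section{Changes of variable}\label{app}

We first verify \eqref{identities} and \eqref{reynolds}. Since \(D|u|=\alpha|u|\), we have \(\rho L_{xx}=Dw-\alpha w\) and \(\rho L_x^2=w^2\). Thus \eqref{reg} becomes
\[
L_t=(\epsilon-i)(Dw-\alpha w)-i(2w^2+\mu\rho).
\]
The real part is \((\log|u|)_t=D\gamma+c\). Adding \(\gamma w\) to both sides and using \((\beta+i\alpha)w=i|w|^2\) gives the formula for \(\cT L\). The commutator follows from \([\partial_t,D]=(D\gamma+c)D\) and \([\gamma D,D]=-(D\gamma)D\). Finally, \((1/|u|)_t=-\gamma_x-c/|u|\) gives \eqref{reynolds}.

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
By Lemma~\ref{lem:support}, \(u\) does not vanish on \(J\times I\). Locally it lies in \(L^\infty_tW^{1,\infty}_x\) with \(u_t\in L^2_tH^{-1}_x\), so the chain rule in \(t\) applies to smooth functions of \(L\). The computation above, with \(\epsilon=0\), gives
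\[
\Bigl(\frac1{|u|}\Bigr)_t+\beta_x=-\frac c{|u|},\qquad\Bigl(\frac L{|u|}\Bigr)_t+(iw+\beta L)_x=-\frac{iN+cL}{|u|}.
\]
Let \(b=-\int_0^xc\,d\xi/|u|\). By the first equation there is a locally Lipschitz function \(y\) with \(y_x=1/|u|\) and \(y_t=b-\beta\). Since \(|u|\lesssim d\), it maps \(I\) onto \(\R\) at each time. Testing the second equation against functions of \((t,y(t,x))\) gives \(L_t+(iw+bL)_y=-iN-cL\). That is,
\[
\cP L=-iN.
\]

If \(L\) is smooth in \(y\), then
\begin{align*}
\cP w&=-2i\Gamma w_y+iw\bar w_y-2i\mu\alpha\rho+cw,\\
\cP\bar L&=i\bar N+2i\bar w_y,\\
\cP G&=G\bigl(i\Gamma^2-2iN-\tfrac i2\bar N-i\bar w_y\bigr).
\end{align*}
In \(\cP\psi=G\,\cP w+w\,\cP G+2i\Gamma Gw_y\), all the terms containing \(w_y\) or \(\bar w_y\) cancel. What remains is \eqref{psi}.

In general, let \(L^\delta\) be a mollification of \(L\) in \(y\). Define \(w^\delta,\rho^\delta,N^\delta,G^\delta,\psi^\delta,\Pi^\delta\) from \(L^\delta\) by the same formulas, leaving \(b\) and \(c\) unchanged. Since \(w\) is bounded, we have \(\cP L^\delta=-iN^\delta+e^\delta\) with \(e^\delta\to0\) in \(L^2_{\rm loc}\). The same calculation now yields
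\[
\cP\psi^\delta=G^\delta\Pi^\delta+(G^\delta e^\delta)_y-G^\delta_ye^\delta+\psi^\delta\bigl(2e^\delta-\tfrac12\bar e^\delta\bigr).
\]
The functions \(G^\delta,G^\delta_y,\psi^\delta\) are locally bounded, uniformly in \(\delta\). Hence the error terms tend to zero in distributions, and \eqref{psi} follows.
\end{proof}

\end{document}
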